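# Permanent chaotic chimera states in uniformly driven networks of locally and non-locally coupled SQUIDs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimera states in arrays of SQUIDs (superconducting quantum interference devices) are known from simulations, where they are regarded as metastable and require prepared initial conditions or a dc flux gradient. Here it is proved that a spatially uniform periodic flux of suitable, non-sinusoidal waveform produces chimera states that are hyperbolic attractors. They never collapse, and they survive small parameter errors. The result holds for local and non-local coupling, for any number $N\ge4$ of SQUIDs, and at the device parameters used in the simulations. The desynchronized sites can be prescribed, and the number of positive Lyapunov exponents is about half their number. Mirror-symmetric patterns are generated from rest without a gradient. For weak coupling, the exact critical loss is obtained: below it such chimera states exist, and above it no applied flux can sustain one.

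**Keywords:** SQUID metamaterials, chimera states, hyperbolic attractors, parametric amplification, synchronization threshold

## I. Introduction

A superconducting ring containing one Josephson junction is a nonlinear resonator that responds to magnetic flux. Arrays of these SQUIDs form tunable metamaterials whose elements interact through mutual inductance [1,2]. The interaction decays as the inverse cube of the distance and is often truncated to nearest neighbors.

In a chimera state, an array of identical oscillators splits into a synchronized and a desynchronized part [3]. In finite arrays such states can be long transients [4], so simulations cannot establish their permanence. Rigorous constructions are available for phase oscillators with designed coupling functions [5,6]. In Ref. [6], the persistence of chaos at non-zero coupling between populations is supported numerically.

For SQUID arrays, chimera states were found numerically with non-local [7] and local [8] coupling. Hizanidis, Lazarides and Tsironis [9] compared the two couplings under a sinusoidal drive. They obtained chimera states from selected initial conditions, and from rest in the presence of a dc flux gradient, which makes the oscillators non-identical. They found none from rest under uniform flux, and described the states as generally metastable. The two-dimensional studies [10,11] are also numerical. Homoclinic chaos has been proved for a pair of SQUIDs [12], but no proof of a chaotic chimera attractor in these arrays appears to have been published.

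Here such a proof is given for the equations, boundary conditions and device parameters of Ref. [9]. The applied flux is uniform and periodic, but its waveform is designed instead of sinusoidal. With this freedom the gradient becomes unnecessary, the desynchronized set can be chosen site by site, and the largest admissible loss at weak coupling can be determined. No simulations are used.

Several ideas are borrowed. The critical loss comes from worst-case switching in absolute stability theory [13]. Fast oscillating controls and Lie brackets are standard in geometric control [14], including the control of ensembles [15] and of diffeomorphisms [16]. The extraction of quadratic maps from a tangency follows the rescaling method of homoclinic bifurcation theory [17]. Kuznetsov [18] has used alternating parametric pumps to obtain hyperbolic chaos numerically in pendulum chains.

In Section II, the critical loss of a single SQUID is derived. Section III describes the array and the control of its linear modes. The two theorems are stated in Section IV, and the chimera states are constructed in Section V. Section VI discusses the scope of the results.

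## II. The SQUID oscillator and its critical loss

Let $\phi$ be the flux through the ring in units of the flux quantum, and put $x=2\pi\phi$. In normalized time $\tau$,

$$\ddot x+\gamma\dot x+x+\beta_L\sin x=2\pi\phi_{ext}(\tau),\tag{1}$$

where $\gamma>0$ and $0<\beta_L<1$. The difference $d$ of two solutions obeys

$$\ddot d+\gamma\dot d+k(\tau)d=0,\qquad k_-\le k(\tau)\le k_+,\qquad k_\pm=1\pm\beta_L.\tag{2}$$

Consider the switching rule $k=k_*$, where $k_*=k_-$ if $d\dot d>0$ and $k_*=k_+$ otherwise. The Riccati equation for $q=|\dot d/d|$ gives the durations of the quarter turns in the $(d,\dot d)$ plane:

$$t_\pm=\int_0^\infty\frac{dq}{q^2\mp\gamma q+k_\pm},\qquad \gamma<2\sqrt{k_+}.$$

For constant $k$, the quantity $e^{\gamma\tau}(\dot d^2+\gamma d\dot d+kd^2)$ is conserved. A half turn therefore takes $(1,0)$ to $(-\Gamma,0)$, with

$$\Gamma=\sqrt{k_+/k_-}\;e^{-\gamma(t_++t_-)/2}.\tag{3}$$

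The substitution $q\to\gamma q$ shows that $\gamma(t_++t_-)$ increases strictly from $0$ to $\infty$. The *critical loss* $\gamma_c(\beta_L)$ is defined as the unique root of

$$\gamma\,(t_++t_-)=\ln\frac{1+\beta_L}{1-\beta_L}.\tag{4}$$

The integrals are elementary and give $\gamma_c(0.86)\simeq0.62$. In general $\gamma_c<2$. Indeed, at $\gamma=2$ the inequality $q^2+2q+k_-\le(q+2)(q+k_-/2)$ gives $2t_->\ln(4/k_-)$.

**Lemma 1.** *If $\gamma>\gamma_c$, all solutions of Eq. (2) decay exponentially, with constants independent of the measurable function $k(\tau)$.*

*Proof.* At $\gamma=\gamma_c$, the switching rule has a closed orbit. It is transverse to all rays. It is also a $C^1$ curve, because switching does not change the direction of the vector field.

Let $V(d,\dot d)$ be homogeneous of degree one and equal to $1$ on this curve. The motion is clockwise, so $\partial V/\partial\dot d$ has the sign of $\dot d$. Along any solution of Eq. (2),

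$$\dot V=-\big[(\gamma-\gamma_c)\dot d+(k-k_*)d\big]\frac{\partial V}{\partial\dot d}\le-(\gamma-\gamma_c)\,\dot d\,\frac{\partial V}{\partial\dot d},$$

since $(k-k_*)d\dot d\ge0$. For a non-zero solution, $\dot d$ cannot vanish on an interval. Hence $V$ decreases strictly over unit time. The curve $V=1$ is compact, and the admissible $k$ form a weak-* compact set on which solutions depend continuously. The decrease is therefore by a uniform factor. ∎

## III. SQUID metamaterials: Modelling

### A. Flux dynamics equations

Products and functions of vectors are taken entry by entry, and $\mathbf 1=(1,\dots,1)$. Both free-end models of Ref. [9] have the form

$$\ddot x+\gamma\dot x+Kx+\beta_L\sin x=f(\tau)\,b,\qquad x\in\mathbb R^N,\tag{5}$$

with coupling coefficient $\lambda\ne0$ and the following data, where $A_{nn}=0$.

| | Local | Non-local |
|---|---|---|
| $A_{nm}$ | $1$ for neighbors, otherwise $0$ | $\lvert n-m\rvert^{-3}$ |
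| $K$ | $I-\lambda A$ | $(I+\lambda A)^{-1}$ |
| $b$ | $\mathbf 1$ | $K\mathbf 1$ |
| $f$ | $2\pi(1-2\lambda)\phi_{ext}$ | $2\pi\phi_{ext}$ |
| $\delta$ | $2\lvert\lambda\rvert$ | $2\zeta(3)\lvert\lambda\rvert/(1-2\zeta(3)\lvert\lambda\rvert)$ |

It is assumed that $0<\delta<1/\pi$. Since $\|K-I\|_\infty\le\delta$, the entries of $b$ and the eigenvalues of $K$ lie in $[1-\delta,1+\delta]$. The distinct eigenvalues are denoted by $k_1,\dots,k_\ell$. In both models $A$ is a function of $K$, and $\mathbf 1=F(K)b$ for some function $F$.

Equation (5) commutes with the mirror reflection $n\mapsto\bar n=N+1-n$. Maps and vector fields with this property are called *equivariant*. The spaces of mirror-even and mirror-odd vectors are $V_+$ and $V_-$.

### B. Averaged equations

A rapidly modulated uniform flux can imitate the system

$$\ddot y+\gamma\dot y+Ky+\beta_L\big[c\sin y+s\,b(\cos y-\mathbf 1)\big]=\kappa b.\tag{6}$$

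A *step* holds the scalars $(c,s,\kappa)$ constant for some time, subject to

$$|c|+2|s|<1-\pi\delta\qquad\text{or}\qquad(c,s)=(1,0).\tag{7}$$

A *sequence* is a finite succession of steps. It is *odd* if $s=\kappa=0$ throughout. The *free step* $(0,0,0)$ is exactly linear.

**Lemma 2.** *For every sequence of duration $T$, there are smooth $T$-periodic scalars $f$ and $U$, with $U=0$ near $\tau=0$, such that $y=x-bU$ follows Eq. (6) as closely as desired. The approximation is $C^1$ in the initial data on any given compact set, uniformly for $0\le\tau\le T$.*

*Proof.* For each step there is a finitely supported probability distribution of $U$ with

$$\langle U\rangle=0,\qquad\langle e^{ib_nU}\rangle=c+isb_n\quad\text{for all }n.\tag{8}$$

For $(c,s)=(1,0)$, take $U=0$. Otherwise, suppose that no such distribution exists. Convex separation, taken over the distinct values of $b_n$, gives a non-zero trigonometric sum $p(U)=\mathrm{Re}\sum z_ne^{ib_nU}$ with

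$$\sup p\le c\,p(0)+s\,p'(0).$$

A term linear in $U$ cannot occur, because it is unbounded above.

Write $p=\mathrm{Re}(e^{iU}G)$ and $G_0=\sup|G|>0$. The frequencies of $G$ lie in $[-\delta,\delta]$, so Bernstein's inequality gives $|G'|\le\delta G_0$. Start where $|G|$ is nearly maximal and shift $U$ by at most $\pi$ to align the phase. This shows that $\sup p\ge(1-\pi\delta)G_0$. On the other hand, $cp(0)+sp'(0)\le(|c|+2|s|)G_0$. These inequalities contradict Eq. (7).

During each step, let $U(\tau)$ cycle rapidly through the values of its distribution, with the corresponding time fractions. Smooth $U,s,\kappa$ on a set of small measure, making them vanish near $0$ and $T$. With $f=\ddot U+\gamma\dot U+\beta_Ls+\kappa$, Eq. (5) becomes

$$\ddot y+\gamma\dot y+Ky+\beta_L\sin(y+bU)+UKb=(\beta_Ls+\kappa)b.$$

By Eq. (8), its average is Eq. (6). The vector fields and their derivatives in $(y,\dot y)$ are locally bounded independently of the cycling rate, and their time integrals converge uniformly. Gronwall's inequality, applied to the equation and its variational equation, gives the claim. ∎

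### C. Amplification and steering of the linear modes

Linearized at $y=0$, an odd sequence of duration $T$ acts on $(y,\dot y)$ in the mode with eigenvalue $k$ by a $2\times2$ matrix $M(k)$. Its determinant is $e^{-\gamma T}$. The construction needs the following condition, which does not involve $N$.

**(P)** *One has $\gamma^2<4(1-\delta)$. Moreover, some odd sequence, called the pump, has for every $k\in[1-\delta,1+\delta]$ an eigenvalue of modulus greater than one, with an eigenvector $(1,S(k))$.*

**Lemma 3.** *Condition (P) holds for both couplings in each of the following cases:*

- *(a) $\beta_L=0.86$, $0<\gamma\le0.1$ and $0<|\lambda|\le0.06$;*
- *(b) $\gamma<\gamma_c(\beta_L)$ and $|\lambda|$ is sufficiently small.*

*Proof.* (a) Here $\delta<0.17$, so $c=-0.45$ is admissible. Apply $c=1$ for time $1.15$ and then $c=-0.45$ for time $2$. The frequencies $\omega=(k+\beta_Lc-\gamma^2/4)^{1/2}$ of the two steps satisfy

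$$1.299\le\omega_1\le1.425,\qquad0.663\le\omega_2\le0.885,\qquad\frac{\omega_1^2}{\omega_2^2}=1+\frac{1.247}{\omega_2^2}>1.6^2.$$

The angles $\theta_1=1.15\omega_1$ and $\theta_2=2\omega_2$ differ from $\pi/2$ by less than $0.08$ and $0.25$, respectively. In the variables $(y,\dot y+\gamma y/2)$, one has $M=e^{-1.575\gamma}\tilde M$, with $\det\tilde M=1$ and

$$-\tfrac12\mathrm{tr}\,\tilde M=\tfrac12\Big(\frac{\omega_1}{\omega_2}+\frac{\omega_2}{\omega_1}\Big)\sin\theta_1\sin\theta_2-\cos\theta_1\cos\theta_2>1.1125\cdot0.965-0.02>1.05.$$

Thus $M$ has an eigenvalue of modulus greater than $1.37\,e^{-0.1575}>1$. The entry

$$\tilde M_{22}=\cos\theta_1\cos\theta_2-(\omega_2/\omega_1)\sin\theta_1\sin\theta_2$$

has modulus at most one, so the expanding eigenvector is not $(0,1)$.

(b) For $k=1$, apply $c=1$ for time $t_+$ and $c=-1$ for time $t_-$. By Eq. (3), $(1,0)$ is an eigenvector with simple eigenvalue $-\Gamma<-1$. Replace $-1$ by $-1+4\delta$, which is admissible. Condition (P) follows for small $\delta$ by continuity and $\gamma_c<2$. ∎

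Krener's theorem [14, Ch. 8] is used next. It states that if a family of smooth vector fields and their brackets span every tangent space, then the set reached from any point by following the fields successively, forward in time, has non-empty interior. The total time may be taken arbitrarily short.

**Lemma 4.** *Assume (P). For any non-zero vectors $p_j,p_j'\in\mathbb R^2$, $j=1,\dots,\ell$, there is one odd sequence with $M(k_j)p_j=p_j'$ for all $j$.*

*Proof.* Let $E_+$ and $E_-$ be the upper and lower elementary $2\times2$ matrices, and put $H=[E_+,E_-]$ and $\tilde k=k-\gamma^2/4$. In the variables $(y,\dot y+\gamma y/2)$, the generators are $Y-\beta_LcE_-$, where $Y=-\frac\gamma2I+E_+-\tilde kE_-$. One finds

$$[Y,E_-]=H,\qquad[H,Y]=2E_++2\tilde kE_-,\qquad[H,[H,Y]]=4E_+-4\tilde kE_-.$$

The Lie algebra thus contains $E_\pm$ and $\tilde kE_-$, and hence every traceless matrix polynomial in $k$. By interpolation it acts independently on the $\ell$ planes. Krener's theorem therefore applies on $(\mathbb R^2\setminus0)^\ell$, both forward and backward in time.

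The functions $(\tilde k_j+\beta_Lc)^{1/2}$ of $c$ are linearly independent, since their branch points differ. For some small $c$, their values are therefore rationally independent. The corresponding step shrinks all planes at the same rate, and it moves their angles densely over the torus.

Let $\mathcal R$ be the set reachable from $(p_j)$. It contains an open set. Rotating this set, one finds an interior point $z$ of $\mathcal R$ whose components all lie on the contracting lines of the pump.

Let $M$ now denote the pump, and let $z'$ be any point in the product of its expanding lines. For large $n$, the point $z+M^{-n}z'$ lies in $\mathcal R$. So does its image $M^nz+z'$, which tends to $z'$. The closure of $\mathcal R$ thus contains all such $z'$ and all their rotated images, so $\mathcal R$ is dense. It must meet the interior of the set reachable backward from $(p_j')$. ∎

## IV. Chimera states and their characterization

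In Ref. [9], desynchronization is detected through the average $\langle\dot\phi_n\rangle_T$ over a driving period. Equivalently, one may use the increments

$$\Delta_n(j)=x_n((j+1)T)-x_n(jT)=2\pi T\langle\dot\phi_n\rangle_T,$$

which vanish for a SQUID that repeats with the drive.

**Theorem 1.** *Assume (P), for example $\beta_L=0.86$, $0<\gamma\le0.1$ and $0<|\lambda|\le0.06$. There are constants $a,C>0$, depending only on $\beta_L,\gamma,\lambda$, with the following property.*

*Choose either coupling, any $N\ge4$, any set $D$ of at least two sites, and any $\varepsilon>0$. Then there is a smooth, uniform, $T$-periodic flux whose period map sends a compact region $\mathcal N\subset\mathbb R^{2N}$ into its interior, and the following hold.*

*(i) **Chaos.** The attractor in $\mathcal N$ is uniformly hyperbolic and topologically mixing. It has at least $\max(1,|D|/2-1)$ positive Lyapunov exponents.*

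*(ii) **Coherence outside $D$.** There is a $T$-periodic scalar $U$ such that every solution starting in $\mathcal N$ satisfies, for $n\notin D$,*

$$|x_n(jT)|\le\varepsilon a\quad(j=0,1,\dots),\qquad|x_n(\tau)-b_nU(\tau)|\le\frac{Ca}{\mathrm{dist}(n,D)^2}\quad(\tau\ge0).$$

*(iii) **Incoherence in $D$.** For Lebesgue-almost every initial condition in $\mathcal N$ and all $n,m\in D$, the long-time average of $\Delta_n\Delta_m$ exists. It is within $\varepsilon a^2$ of $a^2$ if $n=m$, and within $\varepsilon a^2$ of zero otherwise.*

*(iv) **Generation from rest.** Suppose that $D$ is mirror symmetric, has at least four sites, and omits the central site if $N$ is odd. Then the state of rest is an interior point of $\mathcal N$. If the drive is preceded by a suitable, arbitrarily weak and short uniform pulse, the solution from rest satisfies (iii) within each half of the array.*

*Properties (i)–(iii) persist under sufficiently small changes of the periodic waveform and of the parameters of individual SQUIDs.*

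The symmetry of $D$ in (iv) is necessary, since a solution from exact rest keeps $x_n=x_{\bar n}$. Properties (ii) and (iii) also identify these states as chimeras by the measure of Ref. [9]. The time-averaged local standard deviation of $\langle\dot\phi_n\rangle_T$ is of order $a/T$ in windows that meet $D$, and at most of order $\varepsilon a/T$ in the others.

**Theorem 2.** *Let $0<\beta_L<1$ and $0<\gamma\ne\gamma_c(\beta_L)$. There is $\lambda_0>0$, independent of $N$, such that the following hold for both couplings and $0<|\lambda|<\lambda_0$.*

- *(a) If $\gamma<\gamma_c$, the conclusions of Theorem 1 hold.*
- *(b) If $\gamma>\gamma_c$, any two solutions converge to each other exponentially, for every applied flux, uniform or not. For a periodic flux, one periodic solution attracts all others, and $\Delta_n(j)\to0$ at every site.*

*Proof of Theorem 2.* Part (a) follows from Lemma 3 and Theorem 1.

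For (b), each component of the difference $d$ of two solutions obeys Eq. (2) with the additional force $-((K-I)d)_n$. Lemma 1, variation of constants and Gronwall's inequality give

$$\|(d,\dot d)(\tau)\|_\infty\le C_0e^{-(\alpha-C_0\delta)\tau}\|(d,\dot d)(0)\|_\infty,$$

with $C_0,\alpha>0$ independent of $N$ and of the flux. Choose $\lambda_0$ so that $\delta<\alpha/C_0$. For a periodic flux, an iterate of the period map is then a global contraction. ∎

## V. Chimera generation by uniform flux

This Section proves Theorem 1. Each driving period has three stages. The state first decays to a very small amplitude, a prescribed nonlinear map is applied at that amplitude, and the result is amplified again. Until Subsection C, constants may depend on $N$.

### A. Elementary maps

Write $(y,\dot y)=\rho(u,v)$. A smooth map $h$ is called *realizable* on a compact set $B\subset\mathbb R^N$ if the following holds for every tolerance and every bounded range of $v$. For all sufficiently small $\rho$, some sequence acts in the scaled variables as

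$$(u,v)\mapsto(h(u),0),\qquad u\in B,$$

within that tolerance in $C^1$. All intermediate states must be $O(\rho)$, with a constant independent of $\rho$. Realizability is preserved by $C^1$ limits. It is also preserved by composition, provided that the second map is realizable near the image of the first.

**Lemma 5.** *The following maps are realizable on every compact set:*

- *(a) $u\mapsto F(K)u$, if $F$ has no zero on the spectrum;*
- *(b) $u\mapsto u+F(K)(\alpha_1bu^2+\alpha_2b)$, if $F>0$ on the spectrum and $\alpha_1,\alpha_2\in\mathbb R$.*

*Proof.* Let $e=(1,0)$. Lemma 4 provides odd sequences $W_1$ and $W_2$, of positive durations $T_1$ and $T_2$, which in every mode send $e$ to $e$ and to $2e$, respectively. Their other eigenvalues are $e^{-\gamma T_1}$ and $e^{-\gamma T_2}/2$. In the scaled variables, each fixed odd sequence differs from its linearization by $O(\rho^2)$ in $C^1$.

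(a) Steer $(0,1)$ to the contracting line of $W_1$ in every mode. Then repeat $W_1$ a number $n=O(|\ln\rho|)$ of times, so that $e^{-n\gamma T_1}\le\rho^2$. In the linearization, $(0,1)$ becomes $O(\rho^2)$, and $e$ becomes a fixed non-zero multiple of $e$, up to $O(\rho^2)$. Finally, steer that multiple to $F(k_j)e$. The powers of the linear part of $W_1$ are bounded, so the resulting map is

$$(u,v)\mapsto(F(K)u,0)+O(\rho^2|\ln\rho|)\quad\text{in }C^1.\tag{9}$$

(b) First apply Eq. (9) with $F=1$. Put $G=F^{-1/2}$, fix a small $\sigma>0$, and form a reference sequence from four parts:

1. a free step on $I_1=[0,\sigma]$;
2. an odd sequence that steers the image of $e$ to $G(k_j)e$;
3. a free step on $I_2=[t_2,t_2+\sigma]$;
4. an odd sequence that steers the image of $e$ to the contracting line of $W_2$.

Let $c_0(\tau)$ be its coefficient. Let $\Phi(\tau)u$ be its linear solution from $(u,0)$, so that $\Phi(\tau)$ is a function of $K$.

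Now replace the step on $I_1$ by $(0,s_1,\rho^2\kappa_1)$, and that on $I_2$ by $(\rho c_1,0,0)$. The scaled flux $z=y/\rho$ satisfies

$$\ddot z+\gamma\dot z+(K+\beta_Lc_0)z=\rho R+O(\rho^2).$$

Here $R=\frac12\beta_Ls_1bz^2+\kappa_1b$ on $I_1$, $R=-\beta_Lc_1z$ on $I_2$, and $R=0$ elsewhere. In particular, $z=\Phi u+O(\rho)$.

The derivative of the Wronskian $e^{\gamma\tau}(\Phi\dot z-\dot\Phi z)$ is $e^{\gamma\tau}\Phi$ times the right-hand side. Its final value is therefore $\rho J(u)+O(\rho^2|\ln\rho|)$ in $C^1$, where

$$J(u)=\int_{I_1}e^{\gamma\tau}\Phi\Big[\tfrac12\beta_Ls_1b(\Phi u)^2+\kappa_1b\Big]d\tau-\beta_Lc_1\int_{I_2}e^{\gamma\tau}\Phi^2u\,d\tau.\tag{10}$$

At the end, $(\Phi,\dot\Phi)$ lies along the contracting line of $W_2$. The expanding coordinate of the state is thus the Wronskian multiplied by a fixed invertible matrix $L(K)$.

Apply $W_2$ a number $n$ of times, with $\theta=2^n\rho\in[1,2)$. The scaled state stays bounded, and its contracting component falls to $O(\rho)$. The nonlinear error, including that of the derivative, is $O(n2^n\rho^2)$. Dividing $s_1,\kappa_1,c_1$ by $\theta$ in advance gives the output $(L(K)J(u),0)+O(\rho|\ln\rho|)$. By part (a), $J/\sigma$ is realizable.

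Choose $c_1=-\mu e^{-\gamma t_2}/\beta_L$ with $\mu\ne0$, and let $\sigma\to0$. Then $\Phi\to I$ on $I_1$ and $\Phi\to G(K)$ on $I_2$, so

$$J(u)/\sigma\to\mu G(K)^2u+\tfrac12\beta_Ls_1bu^2+\kappa_1b$$

in $C^1$ on compact sets. Multiply by $F(K)/\mu$. Since $\mu\ne0$ and $\kappa_1$ are free, and $s_1$ ranges over an interval around zero, every pair $\alpha_1,\alpha_2$ is obtained. ∎

### B. General equivariant maps

**Lemma 6.** *Let $\mathfrak g$ be the Lie algebra generated by the vector fields $F(K)u$, $F(K)b$ and $F(K)(bu^2)$, with $F$ arbitrary. For $N\ge4$, it contains every equivariant polynomial vector field.*

*Proof.* Use the even coordinates $\xi_p=(u_p+u_{\bar p})/2$, $p\le\lceil N/2\rceil$, and the odd coordinates $\nu_p=(u_p-u_{\bar p})/2$, $p\le\lfloor N/2\rfloor$.

*Constant fields.* The vectors $A^j\mathbf 1$ separate the mirror pairs. For local coupling, $(A^j\mathbf 1)_n=2^j$ exactly when $j\le\min(n-1,N-n)$. For non-local coupling,

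$$(A\mathbf 1)_{n+1}-(A\mathbf 1)_n=n^{-3}-(N-n)^{-3}>0\qquad(n<N/2).$$

The entrywise products of these vectors therefore span $V_+$.

Let $\mathcal T$ be the space of constant fields in $\mathfrak g$. It contains every $A^j\mathbf 1$. For $t,t'\in\mathcal T$, one has $[t,bu^2]=2btu$ and $[t',btu]=btt'$. Hence $b\mathcal T$ is closed under entrywise products. It contains the positive vector $b$, and so, by interpolation, $b^{-1}$. It follows that $b\mathcal T$ contains every $A^j\mathbf 1$, and $\mathcal T=V_+$. The first bracket then shows that $\mathfrak g$ contains the projections $\pi_p$ onto the mirror pairs.

*Linear fields.* If a matrix $Y$ belongs to $\mathfrak g$, so does $\pi_qY\pi_p$ for $p\ne q$, because it is a joint eigencomponent of $Y$ under commutation with the projections.

By the Perron–Frobenius theorem, the largest eigenvalue of $A$ is simple and has a positive even eigenvector. The projection $\Pi$ onto it is a function of $K$. Its off-diagonal blocks give all $\xi_p\partial_{\xi_q}$ with $p\ne q$. Together with $\Pi$, they generate $\mathfrak{gl}(V_+)$.

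Subtract the even parts from $\pi_p$ and from $\pi_qA\pi_p$, $q=p\pm1$. This leaves $\nu_p\partial_{\nu_p}$ and $(1-A_{p\bar q})\nu_p\partial_{\nu_q}$. The coefficient is non-zero because $|p-\bar q|\ge2$. These fields generate $\mathfrak{gl}(V_-)$.

*Quadratic fields.* The field $\Pi(bu^2)$ is a combination of all $\xi_p^2\partial_{\xi_q}$ and $\nu_p^2\partial_{\xi_q}$, with positive coefficients. These monomials have distinct weights under the diagonal linear fields, so each belongs to $\mathfrak g$. The same argument applied to

$$bu^2=\sum_pb_p\big[(\xi_p^2+\nu_p^2)\partial_{\xi_p}+2\xi_p\nu_p\partial_{\nu_p}\big]$$

gives $\xi_p\nu_p\partial_{\nu_p}$, where $\nu_p$ is omitted for a central site. The orbits of these three types of monomials under $GL^+(V_+)\times GL^+(V_-)$ span all equivariant quadratic fields.

*Higher degrees.* The invariant polynomials are generated by the $\xi_p$ and the products $\nu_p\nu_q$. Let $\xi,\xi'$ be any two distinct even coordinates. Repeated brackets with $\xi'^2\partial_{\xi'}$ give every $\xi'^j\partial_\xi$. Next take brackets with $q\,\partial_{\xi'}$, where $q$ is a generator other than $\xi,\xi'$. This gives $\Theta\,\partial_\xi$ for every invariant monomial $\Theta$ independent of $\xi$. The identities

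$$\xi^j\partial_\xi=j\,[\xi^{j-1}\partial_{\xi'},\,\xi\xi'\partial_\xi]-(j-1)[\xi^j\partial_{\xi'},\,\xi'\partial_\xi],$$

$$[\Theta\,\partial_\xi,\,\xi^{j+1}\partial_\xi]=(j+1)\,\xi^j\Theta\,\partial_\xi$$

remove that restriction. Finally, for any invariant $\Theta$,

$$[\Theta\,\partial_\xi,\,\xi\nu_p\partial_{\nu_q}]=\Theta\,\nu_p\partial_{\nu_q}-\xi\nu_p\frac{\partial\Theta}{\partial\nu_q}\,\partial_\xi,$$

and the last term is already in $\mathfrak g$. The fields $\Theta\,\partial_\xi$ and $\Theta\,\nu_p\partial_{\nu_q}$ span all equivariant polynomial fields. ∎

**Corollary.** *Let $B$ be compact and mirror invariant. Let $h_t$, $0\le t\le1$, be a smooth family of equivariant embeddings of a neighborhood of $B$, with $h_0$ the identity. Then $h_1$ is realizable on $B$.*

*Proof.* Lemma 5 realizes Euler steps of either sign for the generators with $F>0$, and every $F$ is a difference of positive functions. Euler's scheme and the product formulas for sums and commutators converge in $C^1$ on compact sets. The flows of all fields in $\mathfrak g$ are therefore realizable wherever they are defined.

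Extend the velocity field of $h_t$ by a cutoff and symmetrize it. Approximate it in $C^1$ by equivariant polynomial fields that are piecewise constant in $t$. These belong to $\mathfrak g$ by Lemma 6, and their flows converge to $h_1$. ∎

### C. Amplification and spatial localization

Define

$$w_n=\sum_{m\in D}(1+|n-m|)^{-3},\qquad\|y\|_w=\max_n\frac{|y_n|}{w_n},$$

and use the corresponding norm for $X=(y,\dot y)$. One has $w_n\ge1$ in $D$, and $w_n\le\mathrm{dist}(n,D)^{-2}$ outside $D$.

Jaffard's theorem [19] states that matrices with entries $O((1+|n-m|)^{-3})$ form a Banach algebra, which contains the inverse of each member that is invertible on $\ell^2$. Apply it to the direct sum of the coupling matrices over all $N$. If $F$ is bounded and analytic on a fixed complex neighborhood of $[1-\delta,1+\delta]$, Cauchy's formula gives

$$|F(K)_{nm}|\le C\sup|F|\,(1+|n-m|)^{-3}.$$

The convolution of $(1+|n|)^{-3}$ with itself is bounded by a multiple of itself. Consequently

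$$\|F(K)\|_\infty+\|F(K)\|_w\le C\sup|F|,\tag{11}$$

with $C$ independent of $N$ and $D$.

**Lemma 7.** *There are $a_0,C>0$, independent of $N$ and $D$, with the following property. On the cube $Q=\{\|y\|_\infty\le a_0\}$ there are a smooth equivariant embedding $\chi$ and a smooth equivariant map $\psi$, with $\chi(0)=0$ and $\|\psi(y)\|_w\le C\|y\|_w$. There are also scales $\rho_i\to0$ and odd sequences $\mathrm{In}_i$, $\mathrm{Out}_i$ such that:*

- *(a) $\rho_i^{-1}\mathrm{In}_i$ is linear and tends to the identity. Along it, $\|X(\tau)\|_w\le C\|X(0)\|_w$.*
- *(b) $Z\mapsto\mathrm{Out}_i(\rho_iZ)$ converges in $C^2$, near $\chi(Q)\times\{0\}$, to a map that sends $(\chi(y),0)$ to $(y,\psi(y))$. For large $i$ and $Z$ sufficiently close to $(\chi(y),0)$, the solution satisfies $\|X(\tau)\|_w\le C\|y\|_w+a_0$ throughout.*

*Proof.* (a) By Dirichlet's theorem there are times $t_i\to\infty$ at which all angles $t_i(k_j-\gamma^2/4)^{1/2}$ tend to zero modulo $2\pi$. Let $\mathrm{In}_i$ be the free step of duration $t_i$, and put $\rho_i=e^{-\gamma t_i/2}$. The free propagator is bounded for all $\tau\ge0$ and all complex $k$ near $[1-\delta,1+\delta]$. The estimate follows from Eq. (11).

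(b) *From scale $\rho_i$ to a fixed small scale.* In an adapted norm, $|W_2(X)|\le2|X|(1+O(|X|^2))$ for small complex $X$. By induction, $|W_2^n(X)|\le2^{n+1}|X|$ as long as $2^n|X|$ is small.

Fix a small $r$, and choose $n_i$ with $2^{n_i}\rho_i\in[r,2r)$. The maps $Z\mapsto W_2^{n_i}(\rho_iZ)$ are holomorphic and uniformly bounded on the unit ball. By Montel's theorem, a subsequence converges with all derivatives. Follow these maps by a sequence that steers $e$ to $(1,S(k_j))$.

The limit maps a small disk in $\{v=0\}$ onto a disk tangent at the origin to the expanding space $E^u=\{(y,S(K)y)\}$ of the pump. Take $r$ so small that $\|X\|_w\le a_0$ during this part.

*From the fixed small scale to $a_0$.* The eigenvalues and spectral projections of the pump are analytic near $[1-\delta,1+\delta]$. By Eq. (11), applied also to their powers, the linearized pump is hyperbolic in both $\|\cdot\|_\infty$ and $\|\cdot\|_w$, with constants independent of $N$ and $D$. The nonlinearity enters the variational equation as a diagonal matrix. The derivative of the pump is therefore $M(K)+O(\|X\|_\infty^2)$ in both operator norms, again uniformly.

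Pass to adapted norms. In a max-norm ball of uniform radius, a narrow cone around $E^u$ is then invariant and expanded, for each of the two norms. The small disk is a graph over $E^u$ with tangents in these cones. Each pump cycle enlarges the domain of such a graph by a fixed factor, until it covers a ball of uniform radius.

Since $S(K)$ is uniformly bounded and the cones are narrow, the final graph contains a graph $\dot y=\psi(y)$ over a cube $Q$ of uniform size, with $\|\psi(y)\|_w\le C\|y\|_w$. The preimages of $(y,\psi(y))$ on the earlier graphs lie in the cones, so their weighted norms are at most $C\|y\|_w$. Gronwall's inequality extends this bound to times within a pump cycle.

Let $\mathrm{Out}_i$ consist of the two parts, and let $(\chi(y),0)$ be the initial point that the limit map sends to $(y,\psi(y))$. The number of pump cycles does not depend on $i$, so the estimate for nearby $Z$ follows by continuity. Every operation is equivariant. ∎

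The map $\chi$ is realizable in the interior of $Q$. Indeed, $D\chi(0)$ is an invertible function of $K$, so Lemma 5 applies to it. The Corollary applies to the family $t^{-1}D\chi(0)^{-1}\chi(ty)$.

### D. The chimera attractor

Two classical results are needed.

- There is a smooth orientation-preserving embedding of a disk into itself with a mixing hyperbolic attractor that has one unstable direction [20]. This Plykin attractor contains unstable curves of infinite length, so it lies in no line.
- A mixing hyperbolic attractor of a $C^2$ diffeomorphism has a unique Sinai–Ruelle–Bowen (SRB) measure. This measure is ergodic, has full support, and gives the time averages for almost every point of the basin. It is the unique equilibrium state for minus the logarithm of the unstable Jacobian [21].

**The model map.** Divide $D$ into pairs and at most one triple. In case (iv), do this in one half of the array and reflect the result. There are at least $\max(1,|D|/2-1)$ blocks.

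On a pair, use the Plykin map. On a triple, use its product with a contraction of the line, conjugated by a nonlinear shear so that the attractor lies in no plane.

In each block, the increments have mean zero under the SRB measure, and their covariance matrix is non-singular. Otherwise a non-zero linear function would be invariant, hence constant by ergodicity, and the attractor would lie in a hyperplane. After an affine conjugation, the covariance is $a^2I$ and the attractor contains the origin.

Each block map is an orientation-preserving embedding of a ball, and hence is isotopic to the inclusion. Only two block types occur. Thus $a$ can be taken as a fixed multiple of $a_0$ such that all these isotopies stay within max-norm distance $a_0/4$ of the origin.

At each site outside $D$, use $y_n\mapsto y_n/2$ on $|y_n|\le\varepsilon'a$. Here $\varepsilon'>0$ is smaller than $\varepsilon$, $\min_nw_n$ and $a_0/(4a)$. Let $g$ be the product of all these maps, and let $B$ be the product of their compact trapping neighborhoods.

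In case (iv), the product isotopy is equivariant. In the other cases, shift the coordinates of $D$ by $a_0/2$ in the left half and by $-a_0/2$ in the right half. For a non-central site $n\in D$, the difference $y_n-y_{\bar n}$ then keeps a fixed sign throughout the isotopy. The isotopy is therefore disjoint from its mirror image and extends equivariantly. In all cases, $\chi\circ g$ is realizable on $B$.

**The period map.** Put $z=\dot y-\psi(y)$ and

$$\mathcal N=\{y\in B,\ \|z\|_\infty\le\varepsilon'a\}.$$

Apply $\mathrm{In}_i$, then a realization of $\chi\circ g$ at scale $\rho_i$, and then $\mathrm{Out}_i$. Choose the realization tolerance first, then $i$, and finally the physical flux of Lemma 2. The period map $P$ of Eq. (5) can in this way be made arbitrarily $C^1$-close on $\mathcal N$ to

$$P_0(y,z)=(g(y),0).\tag{12}$$

In particular, $P$ maps $\mathcal N$ into its interior.

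**Proof of (ii).** The first bound follows from the definition of $B$, since $U(jT)=0$. On $\mathcal N$ one has $\|X\|_w\le Ca$ and $\|g(y)\|_w\le Ca$. Lemma 7 bounds the first and last stages by $Ca$ in the weighted norm. The middle stage is $O(\rho_i)$, and the error of Lemma 2 is arbitrarily small. Hence $|x_n-b_nU|\le Caw_n$ during every period.

**Proof of (i).** The attractor of $P_0$ has a hyperbolic splitting, with one unstable direction per block and with the $z$ directions stable. Along each of its orbits $(X_j)$, consider the operator

$$(Z_j)\mapsto\big(Z_{j+1}-DP_0(X_j)Z_j\big)$$

on bounded two-sided sequences. It has a uniformly bounded inverse, obtained by summing forward in the stable directions and backward in the unstable ones. Invertibility of $P_0$ is not needed for this. The contraction principle therefore gives a unique nearby orbit of $P$, depending continuously on $(X_j)$.

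Conversely, a full orbit of $P$ in $\mathcal N$ projects to a pseudo-orbit of $g$ that stays near its attractor. This pseudo-orbit is shadowed by a unique orbit of $g$. Thus $\bigcap_{j\ge0}P^j(\mathcal N)$ is conjugate to the mixing attractor of $g$ by a homeomorphism close to the identity. The strict cone conditions of $P_0$ persist for the diffeomorphism $P$, so this set is hyperbolic with the same unstable dimension.

**Proof of (iii).** As $P\to P_0$, the unstable cones can be taken arbitrarily narrow. The unstable Jacobians, transported by the conjugacy, therefore converge uniformly. Entropy is upper semicontinuous on a hyperbolic set. Every limit of the transported SRB measures is thus an equilibrium state for $g$, and by uniqueness it is the SRB measure of $g$.

That measure is the product of the block measures. Under it, the increments in $D$ have mean zero and covariance $a^2I$. Property (iii) follows when $P$ is close enough to $P_0$.

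These arguments use only $C^1$ closeness of the period map and estimates over one period. They therefore also prove persistence under small perturbations.

### E. Generation from rest

In case (iv), the origin is an interior point of $B$, and $\psi(0)=0$. The state of rest is thus interior to $\mathcal N$. The argument above also applies to the restriction of $P$ to symmetric states, whose model is $g$ on one half of the array. Almost every symmetric initial condition in $\mathcal N$ therefore satisfies (iii) within each half. It remains to reach one of them from rest.

For constant $f$, Eq. (5) on symmetric states has the vector field $Y+fb\,\partial_{\dot x}$, where

$$Y=\dot x\,\partial_x-(\gamma\dot x+Kx+\beta_L\sin x)\,\partial_{\dot x}.$$

The Lie algebra generated by these fields contains $b\,\partial_{\dot x}$. Suppose that it contains $t\,\partial_{\dot x}$ for a constant $t\in V_+$. A bracket with $Y$ yields $t\,\partial_x$, and a second yields $(Kt+\beta_Lt\cos x)\partial_{\dot x}$. A further $2j$ brackets with $b\,\partial_x$ yield $(b^{2j}t\cos x)\partial_{\dot x}$, $j\ge1$. Since $\mathbf 1$ is a linear combination of these $b^{2j}$, the algebra contains $Kt\,\partial_{\dot x}$.

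It consequently contains every $(A^j\mathbf 1)\partial_x$. Bracketing $Y$ with an odd number, at least three, of these fields yields $(t\cos x)\partial_{\dot x}$ for every $t\in V_+$, by the first step of Lemma 6. One more bracket with $Y$ supplies all $x$ directions at the origin.

Krener's theorem now shows that arbitrarily weak and short uniform pulses reach an open set of symmetric states inside $\mathcal N$. Almost every point of that set has the required time averages. This completes the proof of Theorem 1. ∎

## VI. Discussion and Conclusions

Both SQUID models of Ref. [9] have been shown to support permanent, robustly chaotic chimera states under uniform periodic flux. In particular, Theorem 1 covers the array simulated there, with $N=54$, $\beta_L=0.86$, $\gamma=0.01$ and $\lambda=-0.02$ or $-0.06$. Its central cluster $18<n\le36$ can be desynchronized from rest without a gradient, on an attractor with at least eight positive Lyapunov exponents. The number, size and position of the clusters can be prescribed. Neither their amplitude nor the bound on their tails deteriorates as $N$ grows.

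The mechanism differs from the attractor crowding proposed in Ref. [9]. Parametric amplification compensates the loss, the coupling and the free ends distinguish the sites up to reflection, and the Josephson term supplies the nonlinear maps. At weak coupling, Theorem 2 shows that the possibility of amplification is also necessary, apart from the boundary case $\gamma=\gamma_c$, which is left open.

The results concern existence, and the waveform is a real restriction. It depends on $N$, $D$ and $\varepsilon$, and its period, amplitude and bandwidth have not been estimated. The chaotic fluctuations reach their full size in one burst per period, and the constants $a$ and $C$ have not been evaluated. Theorem 2(b) applies to sinusoidal drives, but Theorem 1 does not decide whether the particular sinusoidally driven states of Ref. [9] are permanent.
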